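\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\scrc}{\mathcal{C}}
\newcommand{\scrh}{\mathcal{H}}
\newcommand{\scrn}{\mathcal{N}}
\newcommand{\scro}{\mathcal{O}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\gst}{g_{\mathrm{st}}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\sign}{sign}

\title{Coprime Alexander polynomials and the stable 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the stable topological $4$-genus of a knot can be positive
and arbitrarily small. This answers, in the locally flat category,
Livingston's question whether it can lie strictly between $0$ and
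$\frac12$. More generally, every norm on $\bbr^r$ is approximated
arbitrarily well by the stable $4$-genus on a subgroup $\bbz^r$ of the
knot concordance group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
In his study of the multiples of a knot, Livingston~\cite{liv10}
introduced the \emph{stable $4$-genus}
\[
\gst(K)=\lim_{n\to\infty}\frac{g_4(nK)}{n},
\]
which defines a seminorm on $\scrc\otimes\bbq$, where $\scrc$ is the knot
concordance group. Using the invariants of Casson and Gordon~\cite{cg86},
he found for each $\varepsilon>0$ a knot with
$(1-\varepsilon)/2\le \gst(K)\le 1/2$, and he asked whether there is a
knot with $0<\gst(K)<1/2$. A negative answer would have been an analogue
of the theorem of Duncan and Howie~\cite{dh91} that stable commutator
length in a free group takes no values between $0$ and $1/2$.
Iltgen~\cite{ilt22} later obtained positive lower bounds for the stable
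$4$-genus of twist knots. To our knowledge, no knot has been shown to
satisfy $0<\gst(K)<1/2$, in either the smooth or the topological category.

We show that in the topological category there is no gap at all.
Throughout the paper surfaces and concordances are locally flat, and
$g_4$, $\gst$ and $\scrc$ are understood in this sense. For
$c=(c_1,\ldots,c_s)\in\bbz^s$ write $\|c\|=\max_j|c_j|$.

\begin{thm}
\label{thm:main}
Let $m$ and $s$ be positive integers and let $0<\varepsilon<1$. There are
knots $K_1,\ldots,K_s$ such that, for every $c\in\bbz^s$,
\[
(1-\varepsilon)\frac{\|c\|}{m}\ \le\
g_4(c_1K_1\#\cdots\# c_sK_s)\ \le\
\left\lceil\frac{\|c\|}{m}\right\rceil .
\]
\end{thm}

The case $s=1$, $m\ge3$ answers Livingston's question.

\begin{cor}
\label{cor:gap}
(a) For every $m\ge1$ and $0<\varepsilon<1$ there is a knot $K$ with
\[
\frac{1-\varepsilon}{m}\le \gst(K)\le\frac1m
\]
and with $g_4(nK)=\lceil n/m\rceil$ whenever $1\le n<1/\varepsilon$.

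(b) The stable $4$-genera of knots form a dense subset of $[0,\infty)$.
\end{cor}

The general case shows that $\gst$ can have nearly any shape, at any
scale, on a finitely generated subgroup.

\begin{cor}
\label{cor:norm}
For every norm $\nu$ on $\bbr^r$ and every $0<\delta<1$ there is an
injective homomorphism $\phi\colon\bbz^r\to\scrc$ such that
$(1-\delta)\nu(v)\le\gst(\phi(v))\le\nu(v)$ for all $v\in\bbz^r$.
\end{cor}

Our starting point is the polynomial splitting of S.-G.~Kim~\cite{kim05}.
Refining work of Levine~\cite{lev69}, he showed that a metabolizer for a
sum of knots with coprime Alexander polynomials is a sum of metabolizers,
and deduced that the Casson--Gordon obstructions of the summands cannot
cancel. See~\cite{kk08} for the analogue for metabelian $\rho$-invariants.
We apply the splitting to surfaces of positive genus. Since the primary
parts of the Alexander module do not interact, a single handle can be
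spent on all of them at once.

We build a knot with $m$ primary parts which becomes slice as soon as any
one of them is killed. In the sum of $m$ copies, one handle kills the
$i$-th part of the $i$-th copy for every $i$, so this sum has $4$-genus
one. Conversely, a surface of genus $g$ can kill each primary part in at
most $g$ copies, and the copies in which every part survives contribute to
an $L^2$-signature. This gives the lower bound.

The tools come from earlier work. That a small presentation of the
Blanchfield form can be realized by crossing changes is due to Borodzik
and Friedl~\cite{bf14} and Feller and Lewark~\cite{fl24}. We combine it
with a slicing theorem of Cochran, Friedl and Teichner~\cite{cft09}. The
lower bound has three steps: a Casson--Gordon character, a twisted
Alexander module, and an amenable signature. This scheme is that of Cha,
Miller and Powell~\cite{cmp21}, who used it to find $2$-solvable knots of
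large $4$-genus, and it builds on Gilmer~\cite{gil82} and
Cha~\cite{cha08}. Infecting a finite family of curves by a knot whose
signature exceeds the Cheeger--Gromov bound is an idea of Cochran and
Teichner~\cite{ct07}.

Our lower bounds hold for smooth surfaces too. The upper bounds rest on
Freedman's work, so we do not answer the smooth version of Livingston's
question. Nor do we compute the stable $4$-genus of our knots exactly.

In Section~\ref{sec:tools} we state the results that we quote and prove a
lemma on linking forms. In Section~\ref{sec:alexander} we show how
summands with coprime polynomials share a handle. In
Section~\ref{sec:knots} we construct the knots and prove the upper bound.
In Section~\ref{sec:estimate} we prove the lower bound and deduce
Theorem~\ref{thm:main} and its corollaries.

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Slicing theorems and genus obstructions}
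\label{sec:tools}
Manifolds are compact and oriented. For a knot $K$, let $E_K$ be its
exterior, $\pi_K$ its group, $M_K$ its zero-framed surgery, and $-K$ its
reversed mirror image. Put $\Lambda=\bbz[t^{\pm1}]$, with the involution
$\bar t=t^{-1}$. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $G'$ is the
commutator subgroup of $G$.

An \emph{infection link} for a knot $R$ is a link $\Xi\subset E_R$ which
is an unlink in $S^3$ and whose components have linking number zero with
$R$. To \emph{infect} a component by a knot $J$, replace its tubular
neighborhood by $E_J$, matching the meridian and longitude of $J$ with the
longitude and meridian of the component. After infecting all components
the ambient manifold is again $S^3$, and $R$ has become a new knot, called
an \emph{infection of $R$ along $\Xi$}.

\subsection{Constructions of slice disks}
Part (a) of the next theorem is contained in \cite[Theorem~1.1]{fl24}.
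Part (b) is Freedman's theorem \cite[11.7B]{fq90}. Part (c) is
\cite[Theorem~1.5]{cft09}, applied to a string link whose closure is a
split union of knots and therefore has vanishing Milnor invariants.

\begin{thm}
\label{thm:slice}
(a) Suppose that the Blanchfield form of a knot is presented by a
hermitian $2\times2$ matrix over $\Lambda$ whose value at $t=1$ has
signature zero. Then changing one positive and one negative crossing turns
the knot into a knot with Alexander polynomial one.

(b) A knot with Alexander polynomial one bounds a disk $D\subset B^4$ with
$\pi_1(B^4-D)\cong\bbz$.

(c) Let $R$ bound a disk $D\subset B^4$, and let $\Xi$ be an infection
link whose components are null-homotopic in $B^4-D$. Then every infection
of $R$ along $\Xi$ is slice.
\end{thm}

\subsection{Von Neumann $\rho$-invariants}
A closed $3$-manifold $M$ and a homomorphism
$\phi\colon\pi_1(M)\to\Gamma$ to a countable group determine a real number
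$\rho(M,\phi)$, which changes sign with the orientation. If $X$ is a
topological $4$-manifold with a homomorphism $\pi_1(X)\to\Gamma$, then the
sum of the $\rho$-invariants of its boundary components is
\[
\sign^{(2)}_\Gamma(X)-\sign(X).
\]
The first term is the $L^2$-signature of the intersection form on
$H_2(X;\scrn\Gamma)$, where $\scrn\Gamma$ is the group von Neumann
algebra. See~\cite{cot04,co12} for details.

Part (a) below is due to Cheeger and Gromov~\cite{cg85}, and part (b) is
in \cite[Section~5]{cot04}. Part (c) is \cite[Theorem~3.11]{cha14}, whose
hypothesis on $\Gamma$ holds by \cite[Lemma~6.8]{co12}.

\begin{thm}
\label{thm:rho}
(a) For each $M$ there is a constant $C$ such that $|\rho(M,\phi)|\le C$
for all $\Gamma$ and all $\phi$.

(b) Let $J$ be a knot. If $\phi$ is trivial, then $\rho(M_J,\phi)=0$. If
$\phi$ has infinite cyclic image, then $\rho(M_J,\phi)=\rho_0(J)$, the
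average of the Tristram--Levine signatures of $J$ over the unit circle.

(c) Let $p$ be a prime. Suppose that $\Gamma$ has a finite normal series
each of whose quotients is a torsion-free abelian group or a finite
abelian $p$-group. Then for every $4$-manifold $X$ over $\Gamma$,
\[
\dim^{(2)}H_2(X;\scrn\Gamma)\le\dim H_2(X;\bbf_p).
\]
\end{thm}

\subsection{Linking forms}
Let $\scro$ be a commutative principal ideal domain with involution, and
let $F$ be its field of fractions. We use local coefficients given by
homomorphisms to $\{u\in\scro\mid u\bar u=1\}$. If $N$ is a closed
$3$-manifold with $H_*(N;F)=0$, then duality gives a nonsingular linking
form
\[
\ell\colon H_1(N;\scro)\times H_1(N;\scro)\to F/\scro .
\]
The next lemma takes the place of a metabolizer when the genus is
positive. It is a version of an argument in~\cite{gil82}.

\begin{lem}
\label{lem:generators}
Let $X$ be a $4$-manifold with such coefficients, whose intersection form
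over $F$ has rank at most $r$. Let $N$ be a union of components of
$\partial X$ with $H_*(N;F)=0$. Suppose that a submodule
$B\subset H_1(N;\scro)$ maps to zero in $H_1(X;\scro)$ and that $\ell$ is
nondegenerate on $B$. Then $B$ can be generated by $r$ elements.
\end{lem}

\begin{proof}
Let $Z\subset H_2(X,N;\scro)$ be the preimage of $B$ under the boundary
map, so that $\partial Z=B$. Since $H_2(X;F)\cong H_2(X,N;F)$, each
$y\in Z$ determines a class $\hat y\in H_2(X;F)$, obtained by capping off
a relative cycle with an $F$-chain in $N$. Two relative cycles with
disjoint boundaries have intersection number in $\scro$, and the caps
contribute the linking number of the boundaries. This gives the usual
formula
\[
\ell(\partial y,\partial z)=\pm\,\hat y\cdot\hat z \pmod{\scro}.
\]
Let $\bar Z$ be the image of $Z$ in the quotient of $H_2(X;F)$ by the
radical of the intersection form. It is a finitely generated submodule of
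a vector space of dimension at most $r$, so it is free of rank at most
$r$. If $y$ maps to zero in $\bar Z$, then $\ell(\partial y,B)=0$ and so
$\partial y=0$. Hence $B$ is a quotient of $\bar Z$.
\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Alexander polynomials and shared handles}
\label{sec:alexander}
We normalize Alexander polynomials by $\bar\Delta=\Delta$ and
$\Delta(1)=1$. Two of them are \emph{comaximal} if they generate the unit
ideal of $\Lambda$. This is the integral form of the coprimality
in~\cite{kim05}, and the following lemma is the corresponding form of the
argument for \cite[Lemma~3.1]{kim05}.

\begin{lem}
\label{lem:split}
Let $\Delta_1,\ldots,\Delta_k$ be pairwise comaximal Alexander polynomials
with product $\Delta$.

(a) The module $\bigoplus_i\Lambda/(\Delta_i)$ is isomorphic to
$\Lambda/(\Delta)$.

(b) Let $B=\bigoplus_iB_i$ be a $\Lambda$-module with $\Delta_iB_i=0$.
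Then the $B_i$ are mutually orthogonal for every sesquilinear pairing on
$B$.
\end{lem}

\begin{proof}
Part (a) is the Chinese remainder theorem. For (b), the pairing of an
element of $B_i$ with an element of $B_l$ is annihilated by $\Delta_i$ and
by $\bar\Delta_l=\Delta_l$. It therefore vanishes if $i\ne l$.
\end{proof}

For the rest of this section, let $\Delta_1,\ldots,\Delta_k$ be as in the
lemma, let $T_i$ be a knot with Alexander module $\Lambda/(\Delta_i)$, and
put $R_i=T_i\#-T_i$.

\begin{lem}
\label{lem:crossing}
The knot $S=R_1\#\cdots\#R_k$ can be turned into a knot with Alexander
polynomial one by changing one positive and one negative crossing.
\end{lem}

\begin{proof}
We have $S=T\#-T$, where $T=T_1\#\cdots\#T_k$ has Alexander module
$\Lambda/(\Delta)$ by Lemma~\ref{lem:split}(a). So the Alexander module of
$S$ has a basis $e_1,e_2$ over $\Lambda/(\Delta)$ with
\[
\Bl(e_1,e_1)=-\Bl(e_2,e_2)=f/\Delta,\qquad \Bl(e_1,e_2)=0.
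\]
The form is nonsingular and hermitian, so $f$ is a unit of
$\Lambda/(\Delta)$ with $\bar f=f$. Put $a=e_1+e_2$ and $b=f^{-1}e_1$.
Then $\Bl(a,a)=0$, $\Bl(a,b)=1/\Delta$ and $\Bl(b,b)=f^{-1}/\Delta$.

Since $\Delta(1)=1$, the element $1-t$ has an inverse $v$ in
$\Lambda/(\Delta)$, and $v+\bar v=1$. For $b'=b-vf^{-1}a$ we get
$\Bl(a,b')=1/\Delta$ and
\[
\Bl(b',b')=(1-v-\bar v)f^{-1}/\Delta=0.
\]
As $a,b'$ is a basis, the form is presented by
$\left(\begin{smallmatrix}0&\Delta\\ \Delta&0\end{smallmatrix}\right)$.
Now apply Theorem~\ref{thm:slice}(a).
\end{proof}

\begin{prop}
\label{prop:handle}
Let $R$ be a connected sum, in any order, of $R_1,\ldots,R_k$ and some
other slice knots. Let $\Xi$ be an infection link for $R$. Suppose that
each component of $\Xi$ lies in the normal closure of $\pi_{R_i}'$ in
$\pi_R$ for some $i$. Then every infection $K$ of $R$ along $\Xi$ has
$g_4(K)\le1$.
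\end{prop}

\begin{proof}
Join the balls containing the summands $R_1,\ldots,R_k$ by thin tubes
around subarcs of $R$. We obtain a ball $B$ which meets $R$ in a single
arc and exhibits $R$ as $S\#R^*$, where $S=R_1\#\cdots\#R_k$ lies in $B$
and $R^*$ is slice.

The crossing changes of Lemma~\ref{lem:crossing} can be made in thin
neighborhoods of two arcs $\gamma_1,\gamma_2\subset B$ with endpoints on
$R$. By general position these neighborhoods miss $\Xi$. The resulting
knot is $\widetilde R=\widetilde S\#R^*$, where $\widetilde S$ has
Alexander polynomial one. Let $D$ be the boundary connected sum of a disk
for $\widetilde S$ given by Theorem~\ref{thm:slice}(b) and a slice disk
for $R^*$. Then every loop in $B-\widetilde R$ having linking number zero
with $\widetilde R$ is null-homotopic in $B^4-D$.

Let $E$ be the exterior of the graph $R\cup\gamma_1\cup\gamma_2$. A loop
in $E$ has the same linking number with $R$ as with $\widetilde R$. The
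kernel of the surjection $\pi_1(E)\to\pi_R$ is normally generated by the
meridians of $\gamma_1$ and $\gamma_2$, which are loops in $B$ of linking
number zero. Hence $\pi_1(E)\to\pi_1(B^4-D)$ factors through $\pi_R$. The
resulting map kills each $\pi_{R_i}'$, since its elements are also
represented by such loops. So every component of $\Xi$ is null-homotopic
in $B^4-D$.

Let $\widetilde K$ be the infection of $\widetilde R$ along $\Xi$ by the
knots used for $K$. It is slice by Theorem~\ref{thm:slice}(c). Infection
does not disturb the neighborhoods of $\gamma_1$ and $\gamma_2$, so $K$
and $\widetilde K$ differ by two crossing changes of opposite signs. Thus
$K$ bounds an immersed disk with two double points of opposite signs.
Tubing them together gives an embedded oriented surface of genus one.
\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Infections along iterated commutators}
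\label{sec:knots}
In this section we construct the knots of Theorem~\ref{thm:main} and prove
the upper bound. Fix $m$, $s$ and $\varepsilon$. Choose a prime $q$, a
prime $p\equiv1\pmod q$, and an integer $L$ with
\begin{equation}
\label{eq:choices}
q>\max(2ms,3),\qquad p>3m/\varepsilon,\qquad L>3q/\varepsilon .
\end{equation}
The prime $p$ exists by Dirichlet's theorem. Let $\zeta\in\bbf_p^\times$
have order $q$, and put $\omega=e^{2\pi\sqrt{-1}/q}$. Partition
$\{1,\ldots,ms\}$ into sets $I_1,\ldots,I_s$ of size $m$.

\subsection{Polynomials and slice knots}
We need comaximal polynomials which are all visible at the same prime in
the same branched cover.

\begin{lem}
\label{lem:polynomials}
There are pairwise comaximal Alexander polynomials
$\Delta_1,\ldots,\Delta_{ms}$ such that $\Delta_i(\zeta^{\pm i})=0$ in
$\bbf_p$.
\end{lem}

\begin{proof}
Let $u=2-t-t^{-1}$. Since $q>2ms$, the elements $u_i=u(\zeta^i)$ of
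$\bbf_p$, $1\le i\le ms$, are distinct and nonzero. By interpolation there
are integral polynomials $f_i$ with $f_i(u_i)=-u_i^{-1}$ and $f_i(u_l)=0$
in $\bbf_p$ for $l\ne i$. Define recursively
\[
\Delta_i=1+u\,f_i(u)\,\Delta_1\cdots\Delta_{i-1}.
\]
Then $\Delta_i$ is symmetric, $\Delta_i(1)=1$, and $\Delta_i\equiv1$
modulo $\Delta_l$ for $l<i$. Also $\Delta_l(\zeta^{\pm i})=1$ for
$l\ne i$, which gives $\Delta_i(\zeta^{\pm i})=1+u_if_i(u_i)=0$.
\end{proof}

Levine's construction~\cite{lev65} (see also \cite[7.C]{rol76}) gives a
knot $T_i$ with Alexander module $\Lambda/(\Delta_i)$. Put
$R_i=T_i\#-T_i$ for $1\le i\le ms$. Let $R_0$ be the connected sum of $L$
square knots; its Alexander module is $(\Lambda/(t^2-t+1))^{2L}$. For
$1\le j\le s$ define the slice knot
\[
Q_j=R_0\ \#\ \mathop{\#}_{i\in I_j}R_i .
\]
The summand $R_0$ serves to make an error term small in
Lemma~\ref{lem:survive}.

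Let $\scro_j$ be the semilocalization of $\bbz[\omega]$ at the primes
$(p,\omega-\zeta^{\pm i})$, $i\in I_j$. It is a principal ideal domain,
invariant under complex conjugation, and it is a $\Lambda$-algebra by
$t\mapsto\omega$. If $i\in I_j$, then $\Delta_i(\omega)$ is not a unit of
$\scro_j$. If $i\notin I_j$, then it is a unit, by comaximality. The
elements $\omega-1$ and $\omega^2-\omega+1$ are also units: the first has
norm $q$, and the second is the cyclotomic unit $(1+\omega^3)/(1+\omega)$.

\subsection{Metabelian covers}
\label{sec:covers}
Fix $j$ and write $\scro=\scro_j$. Let $X$ be a connected manifold with an
identification $H_1(X)=\bbz$. Put $\pi=\pi_1(X)$, and let $X_q$ be the
$q$-fold cyclic cover.

The $\Lambda$-module $\pi'/\pi''$ is finitely generated and $t-1$ acts
surjectively on it. So it is annihilated by a polynomial $f$ with
$f(1)=1$, and $f(\omega)\ne0$ because $q$ is prime. It follows that
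\[
A(X)=(\pi'/\pi'')\otimes_\Lambda\scro
\]
is a finite abelian $p$-group and a quotient of $\pi'$. Since $\omega-1$
is a unit, $A(X)=H_1(X;\scro)$. For our slice knots we have
$A(E_{R_0})=0$, $A(E_{Q_l})=0$ for $l\ne j$, and
\begin{equation}
\label{eq:A}
A(E_{Q_j})=A(M_{Q_j})=\bigoplus_{i\in I_j}B_i,\qquad
B_i=A(E_{R_i})\cong\bigl(\scro/(\Delta_i(\omega))\bigr)^2\ne0 .
\end{equation}

Let $G(X)$ be the kernel of $\pi'\to A(X)$, so that
$\pi/G(X)\cong A(X)\rtimes\bbz$. The element $1+t+\cdots+t^{q-1}$
annihilates $A(X)$. Hence all elements of $\pi/G(X)$ which map to
$1\in\bbz$ have the same $q$-th power $\tau$, and $\tau$ is central. Thus
$\pi_1(X_q)/G(X)=A(X)\times\langle\tau\rangle$.

A character $\chi\colon A(X)\to\bbc^\times$ now defines a local system
$\Lambda_\chi$ on $X_q$, with fiber $\bbc[\tau^{\pm1}]$, on which
$(x,\tau^k)$ acts by $\chi(x)\tau^k$. Write $F_\chi$ for its extension to
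$\bbc(\tau)$. By Shapiro's lemma,
\[
H_1(G(X);\bbc)=\bigoplus_\chi H_1(X_q;\Lambda_\chi),
\]
and this is a finitely generated $\bbc[\tau^{\pm1}]$-module. A loop
$h\in G(X)$ has a class $\langle h\rangle_\chi\in H_1(X_q;\Lambda_\chi)$,
which is the $\chi$-component of its class in $H_1(G(X);\bbc)$.
Conjugation by $x\in\pi'$ multiplies this class by $\chi(x)$, so
\begin{equation}
\label{eq:commutator}
\langle[x,h]\rangle_\chi=(\chi(x)-1)\langle h\rangle_\chi .
\end{equation}
These constructions are natural for maps which respect the identification
of $H_1$ with $\bbz$.

\subsection{The knots $K_j$}
Keep $j$ fixed and write $I_j=\{i_1,\ldots,i_m\}$. For $i\in I_j$, choose
a finite set $S_i\subset\pi_{R_i}'\subset\pi_{Q_j}'$ which maps onto
$B_i$. Choose a finite set $\scrh_j\subset G(E_{Q_j})$ which generates
$H_1(G(E_{Q_j});\bbc)$ over $\bbc[\tau^{\pm1}]$. Consider all the elements
\begin{equation}
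\label{eq:xi}
\xi=[x_m,[x_{m-1},\ldots,[x_1,h]\ldots]],\qquad
x_k\in S_{i_k},\quad h\in\scrh_j .
\end{equation}
Each of them lies in $G(E_{Q_j})$, in $\pi_{Q_j}''$, and in the normal
closure of $\pi_{R_i}'$ for \emph{every} $i\in I_j$.

Represent their conjugacy classes by disjoint curves in $E_{Q_j}$. After
crossing changes among these curves, they form an infection link $\Xi_j$.
Let $C$ be a constant as in Theorem~\ref{thm:rho}(a) which works for all
of $M_{Q_1},\ldots,M_{Q_s}$. Let $J$ be a knot with
\begin{equation}
\label{eq:J}
|\rho_0(J)|>3(4+sC)/\varepsilon ;
\end{equation}
a sum of sufficiently many right-handed trefoils will do. Define $K_j$ to
be the result of infecting every component of $\Xi_j$ by $J$.

\begin{prop}
\label{prop:upper}
For every $c\in\bbz^s$ we have
$g_4(c_1K_1\#\cdots\#c_sK_s)\le\lceil\|c\|/m\rceil$.
\end{prop}

\begin{proof}
The vector $c$ is a sum of $\lceil\|c\|/m\rceil$ integral vectors of norm
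at most $m$. Since $g_4$ is subadditive and a concordance invariant, it is
enough to prove $g_4\le1$ when $0<\|c\|\le m$.

The knot in question is an infection of $c_1Q_1\#\cdots\#c_sQ_s$ along
copies of the links $\Xi_j$ or their mirror images. As $|c_j|\le m$, we
can assign distinct indices $i\in I_j$ to the $|c_j|$ copies of
$\pm Q_j$. In the copy with index $i$, select the summand $\pm R_i$, which
is isotopic to $R_i$. The selected summands have distinct indices, so
their polynomials $\Delta_i$ are pairwise comaximal. Every infection curve
lies in the normal closure of the commutator subgroup of the summand
selected in its own copy. Hence Proposition~\ref{prop:handle} applies.
\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimation of the $4$-genus}
\label{sec:estimate}
Fix $c\ne0$ and put
\[
K=c_1K_1\#\cdots\#c_sK_s,\qquad n=\|c\|,\qquad g=g_4(K).
\]
Replacing $c$ by $-c$ if necessary, choose $j$ with $c_j=n$. We use the
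notation of subsection~\ref{sec:covers} for this $j$, and we write
$Q=Q_j$.

\subsection{A $4$-manifold and its intersection forms}
Take a surface of genus $g$ in $B^4$ bounded by $K$. Gluing the product of
a genus $g$ handlebody and a circle to its exterior gives a $4$-manifold
$W$ with $\partial W=M_K$, such that $H_1(M_K)\to H_1(W)$ is an
isomorphism and $b_2(W)=2g$; see \cite[Section~5]{cha08}. By duality,
$H_2(W)\cong\bbz^{2g}$ and $H_3(W)=0$.

We enlarge $W$ by the standard cobordism for connected sums and infections
(compare \cite{cot04,chl09}). For each summand $\pm K_l$ of $K$, take one
copy of $\pm M_{Q_l}\times[0,1]$, and take one copy of
$\pm M_J\times[0,1]$ for each of its infection curves. In the upper
boundaries, identify a neighborhood of each infection curve with a
neighborhood of a meridian in its own $\pm M_J$. Then join consecutive
manifolds $\pm M_{Q_l}$ along neighborhoods of meridians. The result is a
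cobordism $V$ whose upper boundary is $M_K$ and whose lower boundary
$\partial_-V$ is the disjoint union of all the $\pm M_{Q_l}$ and
$\pm M_J$. Put
\[
Y=W\cup_{M_K}V .
\]
Up to homotopy, $V$ is obtained from $M_K$ by attaching $3$-cells, and
$2$-cells along null-homologous curves. So $H_1(Y)=\bbz$, generated by a
meridian of any $\pm M_{Q_l}$. Let $M^1,\ldots,M^n$ be the copies of $M_Q$
in $\partial Y$, each joined to the base point by a fixed path.

Let $A=A(Y)$ and $G=G(Y)$. Let $G_0$ be the kernel of $G\to H_1(G;\bbq)$,
and put
\[
\Gamma=\pi_1(Y)/G_0 .
\]
This group has a normal series with quotients $\bbz$, $A$, and the
torsion-free abelian group $G/G_0$. So Theorem~\ref{thm:rho}(c) applies to
it.

The infection curves in $M^1,\ldots,M^n$ lie in $G$ by naturality. For
$l\ne j$ we have $A(E_{Q_l})=0$, so $\pi_{Q_l}'$ maps into $G$. The
infection curves in the copies of $\pm M_{Q_l}$ lie in $\pi_{Q_l}''$, and
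therefore they lie in $G_0$.

The group $\pi_1(M_J)$ is normally generated by its meridian, which is
identified with an infection curve. Hence each copy of $\pi_1(M_J)$ maps
into $G$. Its image in $\Gamma$ lies in $G/G_0$, so it is trivial or
infinite cyclic and is generated by the infection curve. It is trivial if
the curve belongs to a summand $\pm K_l$ with $l\ne j$.

\begin{lem}
\label{lem:V}
The map $H_2(\partial_-V)\to H_2(V)$ is onto with coefficients in $\bbq$,
in $\bbq(\omega)$ with $t$ acting by $\omega$, and in $\scrn\Gamma$. The
same holds for the $q$-fold covers with coefficients in $F_\chi$, for
every character $\chi$ of $A$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, it suffices to show that the first
homology of the solid tori used in the gluing injects into the first
homology of the pieces.

With coefficients in $\bbq$, the pieces are glued in the pattern of a
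tree. The core of an infection torus generates $H_1$ of its own $\pm M_J$,
and the core of a connected sum torus generates $H_1$ of both adjacent
pieces. Injectivity follows.

In the other cases a connected sum torus has $H_1=0$, because its core
acts by $\omega$, by an element of infinite order in $\Gamma$, or (in the
cover) by $\tau$. For an infection torus, or a lift of one, there are two
possibilities. If the coefficients are trivial on the adjacent $\pm M_J$,
then $H_1$ of the torus maps isomorphically to $H_1$ of that piece.
Otherwise the coefficients are $\scrn\Gamma$ and the core has infinite
order, so $H_1$ of the torus vanishes.
\end{proof}

\begin{lem}
\label{lem:rank}
(a) With coefficients in $\bbq(\omega)$, each $M^a$ is acyclic, and the
intersection form of $Y$ has rank at most $2g$.

(b) Let $\chi$ be a character of $A$. With coefficients in $F_\chi$, each
$M^a_q$ is acyclic, and the intersection form of $Y_q$ has rank at most
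$2gq$.
\end{lem}

\begin{proof}
We argue by reduction modulo a prime, as in~\cite{cg86}. For a complex of
finitely generated free modules over a commutative domain, the Betti
numbers over the field of fractions are at most those over the residue
field of any prime ideal.

Let $X$ be $W$, $E_K$, or a copy of $E_Q$, and let $\mu\subset X$ be a
meridian. Then $H_*(X,\mu;\bbz)$ is free and concentrated in degree two.
Its rank $b$ is $2g$ for $W$ and $0$ for a knot exterior. For (a), the
chain complex of $(X,\mu)$ over $\bbz[\omega]$ reduces modulo $1-\omega$
to the untwisted complex over $\bbf_q$. So $H_*(X,\mu;\bbq(\omega))$ is
concentrated in degree two and has dimension at most $b$.

For (b), the values of $\chi$ are powers of a root of unity $\theta\ne1$
of $p$-power order. The chain complex of $(X_q,\mu_q)$ is defined over
$\bbz[\theta][\tau^{\pm1}]$. Modulo $1-\theta$ it becomes
$C_*(X,\mu;\bbf_p[t^{\pm1}])$, regarded as a complex over
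$\bbf_p[\tau^{\pm1}]$ with $\tau=t^q$. Its Betti numbers over
$\bbf_p(\tau)$ are $q$ times those over $\bbf_p(t)$, and the latter are
bounded by setting $t=1$. So $H_*(X_q,\mu_q;F_\chi)$ is concentrated in
degree two and has dimension at most $qb$.

In both cases the meridian is acyclic, so the same statements hold for
absolute homology. In particular the knot exteriors are acyclic. So are
the surgery solid tori and their boundaries, and hence so are $M_K$ and
the $M^a$, or their covers in case (b). It follows that $H_2(Y)$ is
spanned by the images of $H_2(W)$ and $H_2(V)$, and likewise for the
covers. By Lemma~\ref{lem:V} the image of $H_2(V)$ comes from
$\partial Y$, so it lies in the radical of the intersection form. The rank
is therefore at most $2g$ in case (a) and $2gq$ in case (b).
\end{proof}

\subsection{Choice of a character}
For a character $\chi$ of $A$, let $\chi_a$ be its pullback to
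$A(M^a)=\bigoplus_{i\in I_j}B^a_i$, where $B^a_i$ is the $a$-th copy of
the module $B_i$ of~\eqref{eq:A}. Call $a$ \emph{full} for $\chi$ if
$\chi_a$ is nontrivial on $B^a_i$ for every $i\in I_j$.

\begin{lem}
\label{lem:character}
There is a character $\chi$ of $A$ for which at least $n-mg-nm/p$ of the
indices $a$ are full.
\end{lem}

\begin{proof}
For $i\in I_j$, let $D_i$ be the set of those $a$ for which $B^a_i\to A$
is zero. The linking form on $H_1(M^1\sqcup\cdots\sqcup M^n;\scro)$ is
nonsingular, and by Lemma~\ref{lem:split}(b) it is the orthogonal sum of
its restrictions to the $B^a_i$. So it is nondegenerate on
\[
\bigoplus_{a\in D_i}B^a_i\cong
\bigl(\scro/(\Delta_i(\omega))\bigr)^{2|D_i|}.
\]
This module maps to zero in $A=H_1(Y;\scro)$, and it needs $2|D_i|$
generators. By Lemmas~\ref{lem:generators} and~\ref{lem:rank}(a),
$|D_i|\le g$. Hence at most $mg$ indices belong to $\bigcup_iD_i$.

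For any other index $a$, the image of each $B^a_i$ is a nontrivial
subgroup of the $p$-group $A$. The proportion of characters which are
trivial on such a subgroup is at most $1/p$. So the proportion of
characters for which $a$ is not full is at most $m/p$. Averaging over all
characters, we find one for which at most $nm/p$ of these indices fail to
be full.
\end{proof}

\subsection{Survival of the infection curves}
Fix $\chi$ as in Lemma~\ref{lem:character}, and put
$U_a=H_1(M^a_q;\Lambda_\chi)$.

\begin{lem}
\label{lem:survive}
The map $U_a\to H_1(Y_q;\Lambda_\chi)$ is zero for at most $gq/L$ indices
$a$.
\end{lem}

\begin{proof}
Let $\beta$ be a root of $t^2-t+1$ and put $\alpha=\beta^q$. Then
$\alpha\ne1$. Let $\bbc_\alpha$ be the local system
$\Lambda_\chi/(\tau-\alpha)$. The module $H_0(M^a_q;\Lambda_\chi)$ is
annihilated by $\tau-1$, so the universal coefficient theorem gives
\[
U_a/(\tau-\alpha)U_a\cong H_1(M^a_q;\bbc_\alpha).
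\]

The manifold $M^a$ is the union of $E_{R_0}$ and the exterior of
$\#_{i\in I_j}R_i$ along a torus. The preimage of this torus in $M^a_q$ is
acyclic over $\bbc_\alpha$, because the lifted meridian acts by $\alpha$.
Hence $H_1((E_{R_0})_q;\bbc_\alpha)$ is a direct summand of
$H_1(M^a_q;\bbc_\alpha)$. Since $A(E_{R_0})=0$, the character plays no
role on $(E_{R_0})_q$, and Shapiro's lemma gives
\[
H_1((E_{R_0})_q;\bbc_\alpha)\cong
\bigoplus_{z^q=\alpha}H_1\bigl(E_{R_0};\bbc[t^{\pm1}]/(t-z)\bigr).
\]
The summand with $z=\beta$ has dimension $2L$. Thus
$\dim U_a/(\tau-\alpha)U_a\ge2L$ for every $a$.

Let $D$ be the set of indices for which the map in the statement is zero.
The module $\bigoplus_{a\in D}U_a$ has a nonsingular linking form, and it
needs at least $2L|D|$ generators over $\bbc[\tau^{\pm1}]$. By
Lemmas~\ref{lem:generators} and~\ref{lem:rank}(b), $2L|D|\le2gq$.
\end{proof}

Let $e$ be the number of infection curves in $M^1,\ldots,M^n$ which are
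nontrivial in $\Gamma$.

\begin{lem}
\label{lem:many}
We have $e\ge n-mg-nm/p-gq/L$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:character} and~\ref{lem:survive}, it is enough to find
such a curve in $M^a$ whenever $a$ is full and
$U_a\to H_1(Y_q;\Lambda_\chi)$ is nonzero.

The classes of the elements of $\scrh_j$ generate
$H_1((E_Q)_q;\Lambda_{\chi_a})$, and so they generate its quotient $U_a$.
Hence some $h\in\scrh_j$, viewed as a loop in $M^a$, has
$\langle h\rangle_\chi\ne0$ in $H_1(Y_q;\Lambda_\chi)$. Since $a$ is full,
there are $x_k\in S_{i_k}$ with $\chi_a(x_k)\ne1$ for $1\le k\le m$. Let
$\xi$ be the corresponding element~\eqref{eq:xi}. By~\eqref{eq:commutator},
\[
\langle\xi\rangle_\chi=
\prod_{k=1}^m\bigl(\chi_a(x_k)-1\bigr)\,\langle h\rangle_\chi\ne0 .
\]
So $\xi$ is nonzero in $H_1(G;\bbq)$, which means that it is nontrivial in
$\Gamma$.
\end{proof}

\subsection{Estimation of the $\rho$-invariants}

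\begin{lem}
\label{lem:few}
We have $e\,|\rho_0(J)|\le4g+snC$.
\end{lem}

\begin{proof}
All $\rho$-invariants are taken over $\Gamma$. By
Theorem~\ref{thm:rho}(c), $|\sign^{(2)}_\Gamma(W)|\le2g$. Also
$|\sign(W)|\le2g$, so $|\rho(M_K)|\le4g$. By Lemma~\ref{lem:V} both
signatures of $V$ vanish. Hence $\rho(M_K)$ is the sum of the
$\rho$-invariants of the pieces $\pm M_{Q_l}$ and $\pm M_J$.

There are at most $sn$ pieces $\pm M_{Q_l}$, and each contributes at most
$C$ in absolute value. By Theorem~\ref{thm:rho}(b), a piece $\pm M_J$
contributes zero unless its infection curve is nontrivial in $\Gamma$. We
saw that this happens only for curves in $M^1,\ldots,M^n$. The $e$ pieces
concerned all belong to copies of $+K_j$, so they have the same
orientation, and together they contribute $e\rho_0(J)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:gap}, and
Corollary~\ref{cor:norm}}

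\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. The lower bound is clear
if $c=0$ or $g>n$, so assume that $c\ne0$ and $g\le n$. By
Lemmas~\ref{lem:many} and~\ref{lem:few},
\[
n\le mg+\frac{nm}{p}+\frac{gq}{L}+\frac{4g+snC}{|\rho_0(J)|}
\le mg+n\left(\frac mp+\frac qL+\frac{4+sC}{|\rho_0(J)|}\right).
\]
By \eqref{eq:choices} and \eqref{eq:J}, each of the three terms in
parentheses is less than $\varepsilon/3$. Therefore
$mg\ge(1-\varepsilon)n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Apply Theorem~\ref{thm:main} with $s=1$ and let $K=K_1$. Dividing the
bounds for $g_4(nK)$ by $n$ and passing to the limit gives the bounds for
$\gst(K)$. If $n<1/\varepsilon$, then the integer $m\,g_4(nK)$ is at least
$(1-\varepsilon)n>n-1$. So $g_4(nK)\ge n/m$, and (a) follows.

By (a), for any $\delta>0$ there is a knot $K$ with $0<\gst(K)<\delta$.
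Every nonnegative real number is within $\delta$ of one of the numbers
$\gst(kK)=k\,\gst(K)$, $k\ge0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
The rational points are dense in the unit ball of the dual norm. By
compactness, there are rational linear functionals $\ell_1,\ldots,\ell_s$
on $\bbr^r$ such that
\[
(1-\delta/2)\,\nu(v)\le\max_j|\ell_j(v)|\le\nu(v)
\qquad\text{for all } v\in\bbr^r .
\]
Choose $m$ so that each $m\ell_j$ is integral, and let $K_1,\ldots,K_s$ be
given by Theorem~\ref{thm:main} with $\varepsilon=\delta/2$. Define
$\phi(v)=\sum_j m\ell_j(v)[K_j]$. Applying the theorem to the multiples of
$\phi(v)$ gives
\[
(1-\delta/2)\max_j|\ell_j(v)|\le\gst(\phi(v))\le\max_j|\ell_j(v)| .
\]
The required inequalities follow. In particular $\gst(\phi(v))>0$ for
$v\ne0$, so $\phi$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%%%%

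\end{document}
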